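# The Minimum Length of Variable-length Block Codes with Feedback and Cost Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract**

The least expected block length needed to send one of $M$ messages with error probability $\epsilon$, using ideal feedback under an average cost constraint, is determined to within an additive constant. The constant depends on neither $M$ nor $\epsilon$. The result holds for every discrete memoryless channel of positive capacity and for Gaussian channels with amplitude and power constraints. It implies that the reliability function of Nakiboğlu and Gallager [7] gives the minimum error probability to within a constant factor. For infinite alphabets, their formula is shown to be false without a tail condition and is proved under a condition strictly weaker than theirs. With no tail condition, the first-order behavior is characterized by a linear program whose constraints each involve one channel use.

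## 1 Introduction

Feedback leaves the capacity $C$ of a discrete memoryless channel (DMC) unchanged, but it greatly improves reliability when the decoding time $\tau$ may depend on the received symbols. Burnashev [2] showed in 1976 that the best error exponent at rate $R$, measured against $\overline\tau=\mathbf E[\tau]$, is $D(1-R/C)$. Here $D$ is the largest divergence between the output distributions of two inputs. Yamamoto and Itoh [10] reached this exponent by alternating communication and confirmation phases, and Berlin et al. [1] gave a converse with the same two phases.

Nakiboğlu and Gallager [7] found the reliability function $E(R,\mathcal P)$ under an average cost constraint $\mathcal P$. To restate their result, let $\tau^*(M,\epsilon)$ be the least expected length for $M$ messages and error probability $\epsilon$. Let $L(a,b)$ be the least time in which $a$ nats of mutual information and then $b$ nats of divergence can be accumulated at average cost $\mathcal P$. Without a constraint, $L(a,b)=a/C+b/D$. Their theorem says that $\tau^*\sim L(\ln M,\ln\frac1\epsilon)$ when both arguments grow in proportion. Following Burnashev [3], they extended it to general alphabets under two assumptions, one of which is an inequality required of every code.

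Lower-order terms have since been studied for unconstrained DMC's. Polyanskiy, Poor and Verdú [8] treated fixed $\epsilon$, Truong and Tan [9] treated moderate deviations, and Yavas and Tan [14] improved the codes of [8]. The closest earlier result is due to Yavas [13]. For finite $D$ and $A=\max(\ln\overline\tau,\ln\frac1\epsilon)$, he shows that the largest message set satisfies

$$\ln M=\frac{\overline\tau C}{1-\epsilon}-\frac CD A+o(A).$$

The remainder is $o(\ln\overline\tau)$ for fixed $\epsilon$ and $o(\overline\tau)$ for exponentially small $\epsilon$. In the latter case the converse of [2] is sharper, but still loses a term of order $\ln\overline\tau$. Achievability with a bounded remainder is known for several classes of binary-input channels [11], [12].

The main objective of this paper is to prove that

$$\tau^*(M,\epsilon)=(1-\epsilon)\,L\!\left(\ln M,\ \ln\Big(\frac1\epsilon+\ln M\Big)\right)+O(1),\tag{1}$$

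uniformly over all $M\ge2$ and $0<\epsilon<1$, with or without a cost constraint. In particular, the term $o(A)$ above is $O(1)$. The second objective is to settle the first-order problem for channels outside the assumptions of [7].

Section 2 constructs codes that attain (1), and Section 3 proves the converse. Section 4 gives a weaker sufficient condition for the formula of [7], a channel on which that formula fails, and a characterization that needs no tail condition. Most proofs are in the appendix.

## 2 Achievability: Codes within a constant of the optimum

### 2.1 Channel model and cost constraint

The alphabets are arbitrary measurable spaces. Input $x$ produces an output with a jointly measurable density $W_x(y)$ relative to a fixed $\sigma$-finite measure; $W_x$ also denotes the distribution. Each input has a cost $\rho_x\in[0,\infty)$, and $\inf_x\rho_x=0$. We fix $\mathcal P>0$. Taking $\rho\equiv0$ gives the unconstrained problem, to which the case $\mathcal P=0$ also reduces.

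Let $D_x=\sup_{x'}D(W_x\|W_{x'})$, and let $I(\mu)$ be the mutual information for input distribution $\mu$. For $P>0$, define

$$\mathbf C(P)=\sup_\mu I(\mu),\qquad \mathbf D(P)=\sup_\mu\sum_x\mu_xD_x,$$

where $\mu$ is finitely supported with mean cost at most $P$. We assume $0<\mathbf C(\mathcal P)<\infty$. Both functions are positive, concave and non-decreasing, and $\mathbf C\le\mathbf D$. The function $\mathbf D$ is finite everywhere or nowhere. Since the $W_x$ are not all equal, Pinsker's inequality gives $d_0\triangleq\inf_xD_x>0$.

The message $\theta$ is uniform on $\{1,\dots,M\}$, with $M\ge2$. The terminals share randomness independent of $\theta$. (Supplying it over the feedback link, as in [7], takes one extra channel use.) Let $\mathcal F_n$ be generated by this randomness and the outputs $Y^n$. The input $X_{n+1}$ is determined by $\theta$ and $\mathcal F_n$. The decision $\hat\theta$ is made at a stopping time $\tau\ge0$, and $P_e=\mathbf P[\hat\theta\ne\theta]$.

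The energy is $S_n=\sum_{k\le n}\rho_{X_k}$, and all codes have finite $\mathbf E[\tau]$ and $\mathbf E[S_\tau]$. We define $\tau^*(M,\epsilon)$ as the infimum of $\mathbf E[\tau]$ over codes with $P_e\le\epsilon$ and $\mathbf E[S_\tau]\le\mathcal P\mathbf E[\tau]$. The function in (1) is

$$L(a,b)=\inf\{t_1+t_2:\ t_1\mathbf C(P_1)\ge a,\ \ t_2\mathbf D(P_2)\ge b,\ \ t_1P_1+t_2P_2\le\mathcal P(t_1+t_2)\},\tag{2}$$

with all $t_i,P_i$ positive. For finite $\mathbf D$ and $0<R<\mathbf C(\mathcal P)$, the exponent $E(R,\mathcal P)$ of [7] is the solution of $L(R,E)=1$.

Call the channel *regular* if its costs are bounded and

$$B\triangleq\sup_{x,x'}\int W_x\Big(\ln^+\frac{W_x}{W_{x'}}\Big)^3<\infty .$$

DMC's with positive transition probabilities are regular, as are amplitude-limited Gaussian channels with $\rho_x=x^2$. By convexity and Fatou's lemma, the bound $B$ persists when $W_{x'}$ is replaced by a mixture of output distributions, or by a total variation limit of mixtures. A log-likelihood ratio is below $-t$ with probability at most $e^{-t}$. All these ratios therefore have mean at most $B^{1/3}$ and uniformly bounded second moments.

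Below, $K$ and $c$ are positive constants that depend only on the channel and $\mathcal P$. They may change from line to line.

### 2.2 Combining time and energy

For $0\le\lambda\le1$, give input $x$ the *weight* $w_x=1-\lambda+\lambda\rho_x/\mathcal P$, and put $\Omega_n=\sum_{k\le n}w_{X_k}$. Let $\Omega^*_\lambda(M,\epsilon)$ be the infimum of $\mathbf E[\Omega_\tau]$ over all codes with $P_e\le\epsilon$, with no cost constraint. The least weights per nat of information and of divergence are

$$\alpha=\inf_{P>0}\frac{1-\lambda+\lambda P/\mathcal P}{\mathbf C(P)},\qquad\beta=\inf_{P>0}\frac{1-\lambda+\lambda P/\mathcal P}{\mathbf D(P)}.$$

The definitions give, with $0\cdot\infty=0$,

$$\beta\le\alpha\le\frac1{\mathbf C(\mathcal P)},\qquad\beta d_0\le1-\lambda,\qquad\beta D_x\le w_x,\qquad\alpha I(\mu)\le\sum_x\mu_xw_x.\tag{3}$$

**Lemma 1** *We have $\tau^*(M,\epsilon)=\max_\lambda\Omega^*_\lambda(M,\epsilon)$ and $L(a,b)=\max_\lambda(\alpha a+\beta b)$.*

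A supporting line to $\mathbf C$ at $\mathcal P$ shows that $\max_\lambda\alpha=1/\mathbf C(\mathcal P)$.

### 2.3 A code with repeated tests

The code combines the threshold decoder of [8] with sequential confirmation, as in [14]. The change is that a message may be tested any number of times, at thresholds one nat apart. A wrong rejection then costs only a bounded expected time.

Choose a finitely supported $\mu$ with $I(\mu)>0$, and a number $b\ge0$. Choose also a finitely supported distribution $\kappa$ of input pairs $(x_A,x_R)$ with $\bar D=\mathbf E_\kappa D(W_{x_A}\|W_{x_R})>0$.

*Communication.* Each message has an infinite codeword, drawn i.i.d. from $\mu$. Its score is the running sum of $\ln[W_x(Y)/(\mu W)(Y)]$ over its letters $x$. For each $k=0,1,\dots$, when a message's score first reaches $\ln M+k$, communication pauses and that message is tested. Simultaneous tests are queued.

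*Testing.* At each step a fresh pair is drawn from $\kappa$. The transmitter sends $x_A$ if the tested message is the true one, and $x_R$ otherwise. The receiver sums $\ell=\ln[W_{x_A}(Y)/W_{x_R}(Y)]$. It releases the message when the sum reaches $b+1$, and rejects it when the sum falls to $-1$.

Let $t_\mu(r)$ be the expected time for the true score to reach $r$. Let $t_\kappa(r)$ be the same quantity for the sum of the $\ell$'s when $x_A$ is sent. Put $H=1-\mathbf E_\kappa\int\sqrt{W_{x_A}W_{x_R}}$.

**Lemma 2** *This code has $P_e\le e^{-b}$. The expected times spent in communication, in tests of the true message, and in tests of false messages are at most*

$$\mathbf E[t_\mu(\ln M+k^*)],\qquad t_\kappa(b+1),\qquad 3/H$$

*respectively, where $k^*$ is a random integer with $\mathbf P[k^*\ge k]\le e^{-k}$.*

Lorden's inequality [5] and Wald's identity say that a random walk with i.i.d. steps $\ell$ of mean $m>0$ reaches $r\ge0$ in expected time at most

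$$r/m+\mathbf E[(\ell^+)^2]/m^2.\tag{4}$$

Choose $\mu$ and $\kappa$ nearly attaining $\alpha$ and $\beta$, and apply (4) to steps truncated from above. This gives a bound for every channel.

**Lemma 3** *For each $\lambda$ and $\delta>0$ there is a $K_{\lambda,\delta}$ such that, for all $M$ and $b\ge0$,*

$$\Omega^*_\lambda(M,e^{-b})\le(\alpha+\delta)\ln M+(\beta+\delta)b+K_{\lambda,\delta}.$$

### 2.4 Optimization of the bound; regular channels

**Theorem 1** *For a regular channel, all $M\ge2$ and all $0<\epsilon<1$,*

$$\tau^*(M,\epsilon)\le(1-\epsilon)L\big(\ln M,\ln(\tfrac1\epsilon+\ln M)\big)+K.$$

**Proof:** Let $a=\ln M$ and $b=\ln(1/\epsilon+a)$. Take a feasible point of (2) with $t_1+t_2\le L(a,b)+1$. We may assume $\mathbf C(P_1)\ge c_0\triangleq d_0\mathbf C(\mathcal P)/\mathbf D(\mathcal P)$. Indeed, otherwise concavity gives

$$(t_1+t_2)\mathbf D(\mathcal P)\ge t_1\mathbf D(P_1)+t_2\mathbf D(P_2)\ge ad_0/c_0+b.$$

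Thus $t_1+t_2\ge a/\mathbf C(\mathcal P)+b/\mathbf D(\mathcal P)$, and the choice $P_1=P_2=\mathcal P$ is at least as good.

Choose $\mu$ of mean cost at most $P_1$, with $I(\mu)\ge c_0/2$ and $a/I(\mu)\le t_1+1$. Choose $\kappa$ so that $x_A$ has mean cost at most $P_2$, with $\bar D\ge d_0/2$ and $b/\bar D\le t_2+1$. By (4), the first two times in Lemma 2 are at most $t_1+K$ and $t_2+K$.

Since $\ell^+\le(2+\ell^+)|1-e^{-\ell/2}|$, the Cauchy–Schwarz inequality gives $\bar D\le(2+B^{1/3})\sqrt{2H}$. The third time is therefore at most $K$. By Wald's identity, boundedness of the costs, and the last constraint in (2), the expected weight is at most $t_1+t_2+K$ for every $\lambda$. Lemma 1 gives $\tau^*(M,e^{-b})\le L(a,b)+K$.

As in [8], use this code with probability $(1-\epsilon)/(1-e^{-b})$, and otherwise stop at time 0. Then $P_e\le\epsilon$. The probability of using the code is at most $1-\epsilon+e^{-b}$, and $e^{-b}L(a,b)\le e^{-b}(a+b)/\mathbf C(\mathcal P)\le K$. **QED**

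### 2.5 Zero error; DMC's with a zero transition

A DMC that is not regular has $W_{x_R}(y)=0<W_{x_A}(y)$ for some $x_A,x_R,y$. In this case $\mathbf D=\infty$ and $L(a,b)=a/\mathbf C(\mathcal P)$.

Replace each test by a single use of this pair, accepting only on output $y$. No false message is ever accepted. The proof of Lemma 2 shows that fewer than two false tests occur on average, and the number $k^*$ of wrong rejections is geometric. Take $\mu$ achieving $\mathbf C(\mathcal P)$, and use the code with probability $1-\epsilon$. Then (4) and Lemma 1 give the following.

**Theorem 2** *For a DMC that is not regular, all $M\ge2$ and all $0\le\epsilon<1$,*

$$\tau^*(M,\epsilon)\le(1-\epsilon)\frac{\ln M}{\mathbf C(\mathcal P)}+K.$$

## 3 The converse: bounding $\overline\tau$ to within a constant

As in [1], [2] and [7], transmission is split into two phases for the analysis. Here the first phase ends when the posterior probability of the *true* message reaches a constant, a time that the receiver need not know. The second phase is measured by the log-odds of the true message, the statistic studied in [6].

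### 3.1 Mathematical preliminaries

Fix $\lambda$ and a code with $P_e\le\epsilon$. Write $a=\ln M$ and $q=1-\epsilon$. All sequences are held constant after $\tau$. Let $\mathcal G_n$ be generated by $\mathcal F_n$ and $\theta$, and define

$$\pi_n(i)=\mathbf P[\theta=i\mid\mathcal F_n],\qquad U_n=\ln\frac{\pi_n(\theta)}{1-\pi_n(\theta)}.$$

Let $\mathcal C=\{\hat\theta=\theta\}$ and $p=\pi_\tau(\hat\theta)=\mathbf P[\mathcal C\mid\mathcal F_\tau]$.

Call an adapted sequence a *likelihood sequence* if each increment has the form $\ln[f(Y_{n+1})/g(Y_{n+1})]$. Here $f$ is the conditional density of $Y_{n+1}$ given the past, and $g$ is a density determined by the past. The increment has conditional mean $D(f\|g)$ and conditional mean absolute value at most $D(f\|g)+2$. This last bound justifies each use of optional stopping below.

The exponential of minus a likelihood sequence is a supermartingale. Ville's maximal inequality therefore gives:

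**(F)** *The largest drop of a likelihood sequence below its value at a given stopping time exceeds $t$ with probability at most $e^{-t}$. Its mean is at most 1.*

For finite $\mathbf D$, $U_n$ is a likelihood sequence for $\mathcal G_n$, with $g$ the posterior mixture over the false messages. Its drift is at most $D_{X_{n+1}}$ by convexity.

The next lemma is the cost version of a standard fact about capacity [4].

**Lemma 4** *If $\alpha>0$, there is a total variation limit $Q$ of finite mixtures of the $W_x$ such that $\alpha D(W_x\|Q)\le w_x$ for all $x$.*

### 3.2 Bounds on the two phases

For $s\ge1$, let $\sigma(s)$ be the first $n$ at which $\pi_n(\theta)\ge e^{-s}$ or $n=\tau$.

**Lemma 5** *For every channel,*

$$\mathbf E[\Omega_{\sigma(s)}]\ge\alpha(qa-s-3).\tag{5}$$

*If $\beta>0$, then also*

$$\mathbf E[\Omega_\tau-\Omega_{\sigma(s)}]\ge\beta\big(\mathbf E[(U_\tau-U_{\sigma(s)})^+]-1\big).\tag{6}$$

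Taking $s=1$ in (5) and maximizing over $\lambda$ gives a weak converse of the familiar kind, which matches Theorem 2.

**Theorem 3** *For every channel and all $0\le\epsilon<1$, we have $\tau^*(M,\epsilon)\ge[(1-\epsilon)\ln M-4]/\mathbf C(\mathcal P)$.*

### 3.3 Overshoot and late errors

Now let the channel be regular and let $\beta>0$. Put $s_0=\max(2,\sqrt{8B/d_0})$ and $\sigma=\sigma(s_0)$. Define the excess weight of the first phase by

$$\mathcal E=\mathbf E[\Omega_\sigma]-\alpha qa .$$

By (5), $\mathcal E\ge-K$. Half of this excess pays for any overshoot at time $\sigma$.

**Lemma 6** *We have $\beta\,\mathbf E[U_\sigma^+]\le\mathcal E/2+K$.*

The other half accounts for errors made after a long transmission. Let $n_0=\lfloor a/(4B^{1/3})\rfloor$ and $\delta=\mathbf P[\mathcal C^c,\ \tau>n_0]$. The next lemma plays the role that Rényi entropy plays in [13].

**Lemma 7** *There are constants $a_0\ge8$ and $K_1$, depending only on the channel and $\mathcal P$, such that for $a\ge a_0$,*

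$$\mathbf P[\mathcal C,\ \tau\le n_0]\le K/a,\qquad\mathcal E\ge c\beta\,(a\delta-K_1/\beta^2)^+-K.$$

### 3.4 Lower bounding $\overline\tau$ for regular channels

**Theorem 4** *For a regular channel, all $M\ge2$ and all $0<\epsilon<1$,*

$$\tau^*(M,\epsilon)\ge(1-\epsilon)L\big(\ln M,\ln(\tfrac1\epsilon+\ln M)\big)-K.$$

**Proof:** By Lemma 1 it suffices to show, for every $\lambda$, that

$$\mathbf E[\Omega_\tau]\ge\alpha qa+\beta q\ln(1/\epsilon+a)-K.\tag{7}$$

If $\beta=0$, this follows from (5). Otherwise, since $(U_\tau-U_\sigma)^+\ge U_\tau^+-U_\sigma^+$, inequality (6) and Lemma 6 give

$$\mathbf E[\Omega_\tau]\ge\alpha qa+\mathcal E/2+\beta\,\mathbf E[U_\tau^+]-K.\tag{8}$$

For any $F\in\mathcal F_\tau$, the log-sum inequality gives

$$\mathbf E[U_\tau^+]\ge\mathbf E\Big[\mathbb I_F\,p\ln\frac p{1-p}\Big]\ge\mathbf P[F\cap\mathcal C]\ln\frac1{\mathbf P[F\cap\mathcal C^c]}-1.\tag{9}$$

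Taking $F$ to be the whole space proves (7) with $\ln(1/\epsilon)$ in place of $\ln(1/\epsilon+a)$. This suffices when $a<a_0$.

For $a\ge a_0$, take $F=\{\tau>n_0\}$ and put $z=\max(1,a\delta)\le a$. By (9) and Lemma 7,

$$\mathbf E[U_\tau^+]\ge(q-K/a)\ln(a/z)-1\ge q\ln a-\ln z-K.$$

Let $z_0=1+K_1/\beta^2$ and $y=(z-z_0)^+$. Then $\ln z\le\ln z_0+\ln(1+y)$, and Lemma 7 gives $\mathcal E\ge c\beta y-K$. Since $\beta$ is bounded,

$$\mathcal E/2-\beta\ln z\ge\beta\,[cy/2-\ln(1+y)]-\beta\ln z_0-K\ge-K.$$

Substituting in (8) proves (7) with $\ln a$ in place of $\ln(1/\epsilon+a)$. The two bounds together imply (7), because $\ln(1/\epsilon+a)\le\max(\ln\frac1\epsilon,\ln a)+\ln2$. **QED**

Theorems 1–4 establish (1) for all DMC's and all regular channels. In the terms of [7], they give the following.

**Corollary 1** *Fix a regular channel and $0<R<\mathbf C(\mathcal P)$. Let $P_{e,\min}(t)$ be the infimum of $P_e$ over codes that meet the cost constraint and have $M=\lceil e^{Rt}\rceil$ and $\overline\tau\le t$. Then, as $t\to\infty$,*

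$$-\ln P_{e,\min}(t)=tE(R,\mathcal P)+O(1).$$

**Proof:** Write $E=E(R,\mathcal P)$. The function $L(R,\cdot)$ is convex with $L(R,0)<1=L(R,E)$, so its slope is bounded away from zero near $E$. For fixed $k$ and $\epsilon=e^{-Et-k}$, (1) gives $\tau^*=tL(R,E+k/t)+O(1)$, where the bound on the remainder is independent of $k$ once $t$ is large. Thus $\tau^*>t$ for a sufficiently large fixed $k$, and $\tau^*<t$ for a sufficiently negative one. **QED**

## 4 Extension to arbitrary memoryless channels

Regularity is no longer assumed. Put $a=\ln M$, $b=\ln(1/\epsilon)$ and $N=a+b$. Limits are taken along any sequence of pairs $(M,\epsilon)$ with $\epsilon\to0$.

### 4.1 A weaker assumption about the channel

For a probability density $\nu$ on the output alphabet, define

$$\psi(s)=\sup_x\frac{W_x\{\ln(W_x/\nu)>s\}}{1+\rho_x}.$$

By Lemma 4 with $\lambda=\frac12$ and Markov's inequality, every channel of finite capacity has a $\nu$ with $\psi(s)=O(1/s)$. Improving $O$ to $o$ is enough for the formula of [7].

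**Theorem 5** *If $\mathbf D=\infty$, or if $\psi(s)=o(1/s)$ for some $\nu$, then*

$$\tau^*(M,\epsilon)=L(a,b)+o(N).$$

*More generally, this holds along any sequence on which $N\psi(\delta N)\to0$ for every $\delta>0$.*

Assumption 2 of [7] concerns the one-step drop in the logarithm of the posterior entropy. For every code, the conditional mean of this drop, counted only when it is at least $t$, must be at most $\xi(t)$ times one plus the conditional mean cost, where $\xi(t)\to0$.

Apply that assumption to two messages sent as $x$ and a fixed $x_0$. If $\ln(W_x/W_{x_0})(Y)>s\ge5$, the entropy falls from $\ln2$ to at most $2e^{-s/2}$, so its logarithm drops by at least $s/4$. Hence

$$\tfrac s8\,W_x\{\ln(W_x/W_{x_0})>s\}\le\xi(s/4)(1+\rho_x+\rho_{x_0}).\tag{10}$$

Thus Theorem 5, with $\nu=W_{x_0}$, covers every channel covered in [7].

The inclusion is strict. Take the example $W_x(y)=(2^{-y}+\mathbb I_{\{y=x\}})/3$ of [7] on the non-negative integers, but with cost $\rho_x=x$ in place of $x^2$. Then (10) fails for $x_0=0$, $s=x/2$ and large $x$. On the other hand, $\nu(y)\propto(1+y)^{-2}$ gives $W_x/\nu\le K(1+x)^2$, so $\psi(s)=O(e^{-s/2})$.

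### 4.2 A channel on which the formula fails

Let $\mathcal I$ be an infinite set of integers whose least element $k_0$ is large, and let $M_k=\lceil e^k\rceil$. The inputs are the pairs $(k,m)$ with $k\in\mathcal I$ and $1\le m\le M_k$, all of cost zero. The outputs are the same pairs and an erasure. For $x=(k,m)$, put

$$W_x(x)=\frac1k,\qquad W_x(k',m')=\frac{e^{-k'}}{k'M_{k'}}\quad\text{for }(k',m')\ne x,$$

and give the remaining probability to the erasure.

In $D(W_x\|W_{x'})$, only the output $x$ and the erasure can contribute positive terms. These are $k^{-1}\ln(M_ke^k)$ and $O(1/k_0)$. Next let $\nu(k,m)=1/(k^2M_k)$, with the remaining mass on the erasure. In the same way, $D(W_x\|\nu)\le k^{-1}\ln(kM_k)+O(1/k_0)$. For large $k_0$, therefore,

$$C\le1.01,\qquad D\le2.01,\qquad L(t,t)\ge1.48\,t.$$

In particular, Assumption 1 of [7], which limits the growth of $D_x$, holds.

To send one of $M_k$ messages, repeat $(k,m)$ until an output with first coordinate $k$ appears, and decode its second coordinate. This code has $\overline\tau\le k$ and $P_e\le e^{-k}$. It achieves rate 1 and exponent 1 together, whereas $D(1-R/C)<0.02$ at $R=1$. A single rare output both identifies the message and confirms it. So Assumption 2 cannot simply be dropped from [7], and $o(1/s)$ cannot be replaced by $O(1/s)$ in Theorem 5.

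The normalized optimal length need not even converge. Take $\mathcal I=\{k_j\}$ with $k_{j+1}=k_j^4$. The ratio $\tau^*(\lceil e^t\rceil,e^{-t})/t$ is at most 1 for $t=k_j$. For $t=k_j^2$ we eventually have $\psi(\delta N)\le k_j^{-4}$, so by Theorem 5 the ratio is at least $1.48-o(1)$. A general formula must therefore depend on the scale of $(a,b)$.

### 4.3 The general formula

A *one-use code* is a finite list of at least two inputs $x_i$, not necessarily distinct, with positive probabilities $\mu_i$. Draw $i$ from $\mu$ and $Y$ from $W_{x_i}$, and put

$$\Delta=\ln\frac{(1-\mu_i)W_{x_i}(Y)}{\sum_{j\ne i}\mu_jW_{x_j}(Y)},\qquad\bar w=\sum_j\mu_jw_{x_j}.$$

The mean of $\Delta$ is the extrinsic Jensen–Shannon divergence of [6]; here its whole distribution matters. Call the code *allowed at* $u\in\mathbb R$ if $\max_i\mu_i\le e^u$.

Consider non-increasing functions $v:\mathbb R\to[0,\infty)$ that are constant on $(-\infty,-a]$ and zero on $[b,\infty)$. Let $\Phi_\lambda(a,b)$ be the supremum of $v(-a)$ over those satisfying

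$$v(u)\le\bar w+\mathbf E[v(u+\Delta)]\quad\text{for every $u$ and every one-use code allowed at }u.\tag{11}$$

This is a linear program in a function of one real variable.

**Theorem 6** *For every channel with finite $\mathbf D$,*

$$\tau^*(M,\epsilon)=\sup_{0\le\lambda\le1}\Phi_\lambda(a,b)+o(N).$$

Thus a positive rate $R$ and exponent $E$ are achievable together exactly when $\sup_\lambda\Phi_\lambda(Rt,Et)\le t+o(t)$, where $t=(\ln M)/R\to\infty$. The remaining case $\mathbf D=\infty$ is covered by Theorem 5.

Informally, $v(u)$ is the weight still needed when the true message has log-odds $u$. The proof shows that, to first order, nothing else about the posterior matters.

## 5 Conclusions

For DMC's and regular channels, (1) gives the optimal expected length to within a constant, for all message set sizes and error probabilities. Below capacity, the minimum error probability on a regular channel has no polynomial prefactor.

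The bounded remainder in (1) is not identified here, and in general it has no limit. On a noiseless binary channel with $\epsilon=0$, it is the oscillating redundancy of the Huffman code.

For general alphabets, the two-phase formula holds under the condition of Theorem 5 and can fail without it. Theorem 6 then gives the first-order answer, in variational rather than closed form.

## A Proofs

**Proof of Lemma 1:**

Let $\mathcal K\subseteq[0,\infty)^2$ be non-empty and convex, and let $m=\inf_{(t,e)\in\mathcal K}\max(t,e)$. Separating $\mathcal K$ from the quadrant $\{t<m,\ e<m\}$ gives

$$m=\max_\lambda\inf_{\mathcal K}[(1-\lambda)t+\lambda e].$$

First take the pairs $(\mathbf E[\tau],\mathbf E[S_\tau]/\mathcal P)$ of codes with $P_e\le\epsilon$. Shared randomness makes this set convex. A code with $t<e$ can be made to meet the constraint by appending an average of $(e-t)/(1-\rho_x/\mathcal P)$ uses of a cheap input $x$. Its length tends to $e$ as $\rho_x\to0$. Hence $m=\tau^*$.

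Next take the pairs $(t_1+t_2,(t_1P_1+t_2P_2)/\mathcal P)$ arising from the first two constraints in (2). The functions $t\mathbf C(s/t)$ and $t\mathbf D(s/t)$ are concave in $(t,s)$, so this set is convex. They are also non-decreasing in $t$, so if $t<e$ we may increase $t_1$ at fixed energy until $t=e$. Hence $m=L(a,b)$. The inner infimum is $\alpha a+\beta b$. **QED**

**Proof of Lemma 2:**

Generate the codebook and all communication outputs in advance, independently of the tests. The exponential of a false score is a non-negative martingale of mean 1. That score therefore reaches $\ln M+k$ with probability at most $e^{-k}/M$, and the expected number of false tests is at most $e/(e-1)$.

In a false test, the exponential of the sum is a supermartingale. Acceptance has probability at most $e^{-b-1}$, which gives $P_e\le e^{-b}$. Markov's inequality, applied to the exponential of half the sum, shows that a false test lasts more than $n$ steps with probability at most $e^{1/2}(1-H)^n$. The total expected time in false tests is thus at most $e^{3/2}/((e-1)H)<3/H$.

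True tests reject independently, each with probability at most $e^{-1}$. Let $k^*$ count their rejections before the first acceptance. Communication ends by the time the true score reaches $\ln M+k^*$. Finally, the true tests placed end to end form one random walk, and each test starts at a non-positive value of that walk. A test has therefore accepted by the time the walk reaches $b+1$. **QED**

**Proof of Lemma 4:**

For finitely supported $\mu$, let $F(\mu)=I(\mu)-\sum_x\mu_xw_x/\alpha$. By (3), its supremum $F^*$ is at most 0. Choose $\mu^k$ with $F(\mu^k)\to F^*$, and let $Q_k=\mu^kW$. With $\bar Q=(Q_j+Q_k)/2$,

$$2F^*\ge2F\big(\tfrac{\mu^j+\mu^k}2\big)=F(\mu^j)+F(\mu^k)+D(Q_j\|\bar Q)+D(Q_k\|\bar Q).$$

By Pinsker's inequality, $Q_k$ converges in total variation to some $Q$. Mixing $\mu^k$ with mass $t$ at $x$ gives

$$F^*\ge(1-t)F(\mu^k)+t\big[D\big(W_x\|(1-t)Q_k+tW_x\big)-w_x/\alpha\big].$$

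Let $t=t_k\to0$ so slowly that $(F^*-F(\mu^k))/t_k\to0$. Lower semicontinuity of divergence gives $D(W_x\|Q)-w_x/\alpha\le F^*\le0$. **QED**

**Proof of Lemma 5:**

Assume $\alpha>0$, since otherwise there is nothing to prove. Let $Z_n=\sum_{k\le n}\ln[W_{X_k}(Y_k)/Q(Y_k)]$, a likelihood sequence for $\mathcal G_n$. If $\overline W_k$ is the density of $Y_k$ given $\mathcal F_{k-1}$, Bayes' rule gives

$$Z_n-\ln(M\pi_n(\theta))=\sum_{k\le n}\ln\frac{\overline W_k(Y_k)}{Q(Y_k)}.$$

This is a likelihood sequence for $\mathcal F_n$. By (F), there are non-negative $\xi_1,\xi_2$ of mean at most 1 such that, for all $n$,

$$Z_n\ge a+\ln\pi_n(\theta)-\xi_1,\qquad Z_n\ge-\xi_2.\tag{12}$$

On $\mathcal C$ we have $\pi_{\sigma(s)}(\theta)\ge e^{-s}p$. Also $\mathbf E[\mathbb I_{\mathcal C}\ln p]=\mathbf E[p\ln p]\ge-1$. Using the first bound of (12) on $\mathcal C$ and the second elsewhere gives $\mathbf E[Z_{\sigma(s)}]\ge qa-s-3$. By Lemma 4, $\Omega_n-\alpha Z_n$ is a submartingale, and (5) follows.

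By (3), $\Omega_n-\beta U_n$ is also a submartingale. By (F), the negative part of $U_\tau-U_{\sigma(s)}$ has mean at most 1. This gives (6). **QED**

**Proof of Lemma 6:**

For $n<\sigma$, let $r_n=-\ln\pi_n(\theta)>s_0\ge2$. Then $U_n\le-r_n/2$, so the third moment bound gives

$$\mathbf E[U_{n+1}^+\mid\mathcal G_n]\le\frac{4B}{r_n^2}=\int_{r_n}^\infty\frac{8B}{s^3}\,ds.$$

At most $\sigma-\sigma(s)$ of the times $n<\sigma$ have $r_n\le s$. Since $U_0\le0$,

$$\mathbf E[U_\sigma^+]\le\int_{s_0}^\infty\frac{8B}{s^3}\,\mathbf E[\sigma-\sigma(s)]\,ds.$$

Every input has weight at least $1-\lambda\ge\beta d_0$. Hence (5) gives

$$\beta d_0\,\mathbf E[\sigma-\sigma(s)]\le\mathbf E[\Omega_\sigma-\Omega_{\sigma(s)}]\le\mathcal E+\alpha(s+3).$$

Therefore $\beta\,\mathbf E[U_\sigma^+]\le\frac{4B}{d_0s_0^2}\mathcal E+K$. The coefficient of $\mathcal E$ is at most $1/2$, and $\mathcal E\ge-K$. **QED**

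**Proof of Lemma 7:**

Choose $a_0\ge8$ so that $n_0\ge ca$ for $a\ge a_0$. The event $\mathcal C\cap\{p<e^{-a/2}\}$ has probability at most $e^{-a/2}$. On the rest of $\mathcal C\cap\{\tau\le n_0\}$ we have $U_{n_0}-U_0\ge a/2-1$. The drift of $U$ contributes at most $a/4$ by time $n_0$, and its martingale part has variance at most $Ka$. Chebyshev's inequality gives the first claim.

For the second, let $\tilde Z_n$ be the martingale part of $Z_n$, and put

$$Z'_n=\Omega_n+\alpha\tilde Z_n=\alpha Z_n+\sum_{k\le n}\big[w_{X_k}-\alpha D(W_{X_k}\|Q)\big].$$

Then $\mathbf E[Z'_\sigma]=\mathbf E[\Omega_\sigma]$, and $Z'_n-\alpha Z_n$ is non-negative and non-decreasing. Let $\mathcal B=\{\alpha\tilde Z_{n_0}\ge-\beta d_0n_0/2\}$. Chebyshev's inequality gives $\mathbf P[\mathcal B^c]\le K_1/(\beta^2a)$.

Consider the event $\mathcal B\cap\{\tau>n_0\}$. On it, $Z'_{n_0}\ge\beta d_0n_0/2\ge c\beta a$, where we take $c\le1$. There are two cases.

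- If $\sigma\ge n_0$, then $Z'_\sigma\ge c\beta a-\alpha\xi_3$, where $\xi_3$ is the largest drop of $Z$ below $Z_{n_0}$ after time $n_0$. By (F), $\mathbf E[\xi_3]\le1$.
- If $\sigma<n_0$, then $\pi_\sigma(\theta)\ge e^{-s_0}$, and (12) gives $Z'_\sigma\ge\beta a-\alpha(s_0+\xi_1)$.

Use these bounds on $\mathcal B\cap\{\tau>n_0\}\cap\mathcal C^c$, and those in the proof of Lemma 5 elsewhere. The result is

$$Z'_\sigma\ge\alpha(a+\ln p)\mathbb I_{\mathcal C}+c\beta a\,\mathbb I_{\mathcal B\cap\{\tau>n_0\}\cap\mathcal C^c}-\alpha(s_0+\xi_1+\xi_2+\xi_3).$$

Taking expectations proves the claim. **QED**

**Preliminaries for Theorems 5 and 6:**

The functions $\Omega^*_\lambda$, $\alpha a+\beta b$ and $\Phi_\lambda$ are non-negative and concave in $\lambda$. For $\Phi_\lambda$, this follows by averaging feasible functions $v$. For $m\ge3$, the supremum of such a function on $[0,1]$ is at most $(1-2/m)^{-1}$ times its maximum on $\{1/m,\dots,(m-1)/m\}$.

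By Lemmas 1 and 3, it therefore suffices to fix $0<\lambda<1$ and compare $\Omega^*_\lambda$ with $\alpha a+\beta b$, or with $\Phi_\lambda$, to within $o(N)$. Implied constants may now depend on $\lambda$. Only codes of expected weight $O(N)$ need be considered, and these have $\mathbf E[\tau+S_\tau]=O(N)$. If $\mathbf D$ is finite, its concavity gives $\beta>0$, and so

$$D_x+2=O(w_x).\tag{13}$$

Finally, since $\mathbf E[1-p]\le e^{-b}$, every code satisfies

$$\mathbf P[U_\tau<b-t]\le\epsilon+\mathbf E\big[p\,\mathbb I_{\{p<(1-p)e^{b-t}\}}\big]\le\epsilon+e^{-t}.\tag{14}$$

**Proof of Theorem 5:**

Lemma 3 gives the upper bound. If $\mathbf D=\infty$, then $\beta=0$ and (5) gives the lower bound.

Otherwise fix $\delta>0$ and take $s=\delta N$. If $U_{\sigma(s)}>0$, then at some step $n\le\tau$ the posterior of $\theta$ rose from below $e^{-s}$ to above $1/2$. At that step $\ln(W_{X_n}/\overline W_n)(Y_n)>s-1$. So either $\ln(W_{X_n}/\nu)(Y_n)>s/2$ or $\ln(\nu/\overline W_n)(Y_n)>s/2-1$. Summing the conditional probabilities of these events gives

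$$\mathbf P[U_{\sigma(s)}>0]\le\psi(s/2)\,\mathbf E[\tau+S_\tau]+e^{1-s/2}\,\mathbf E[\tau]=o(1).$$

With (14) at $t=\sqrt N$, this shows that $\mathbf E[(U_\tau-U_{\sigma(s)})^+]\ge b-o(N)$. Lemma 5 now gives $\mathbf E[\Omega_\tau]\ge\alpha a+\beta b-\alpha\delta N-o(N)$, and $\delta$ is arbitrary. **QED**

**Proof of Theorem 6:**

For $r>0$, let $G(r)=\Omega^*_\lambda(\lceil e^r\rceil,\epsilon)$, and let $G_0=G(\ln2)$. We must show that $G(a)=\Phi_\lambda(a,b)+o(N)$.

Relabelling the messages at random gives all of them the same error probability and expected weight. Hence $G$ is non-decreasing, and any code can be used as a subroutine whatever the prior. Lemma 3 gives $G(r)=O(N)$ for $r\le2N$, and $G_0\le\beta b+o(N)$. For two messages, $U_0=0$ and $\mathbf E[\Omega_\tau]\ge\beta(\mathbf E[U_\tau^+]-1)$, as in (6). By (14), then, $G_0=\beta b+o(N)$.

Let $\zeta$ be a random variable with a fixed smooth density supported in $[0,1]$. For bounded $v$, the function $u\mapsto\mathbf E[v(u+h\zeta)]$ has second derivative $O(\|v\|_\infty/h^2)$. We use this with the elementary bound

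$$\big|[f(u'+\Delta)-f(u')]-[f(u+\Delta)-f(u)]\big|\le\|f''\|_\infty\,|u'-u|\,|\Delta|.\tag{15}$$

Steps 1–4 build a feasible function from $G$. Steps 5–7 show that every feasible function bounds $G$ from below.

*Step 1: Decoding from a list.* Suppose there are at most $\lceil e^{2N}\rceil$ messages, and the receiver holds a list of fewer than $\lceil e^r\rceil$ of them, where $r\le2N$. Use a code nearly attaining $G(r)$ to send either the position of $\theta$ in the list or the word "none". If a list member is decoded, confirm it by one bit sent with error probability $1/N$. If "none" or a denial is decoded, *restart*: send the whole message with error probability $\epsilon/N$, at weight $O(N)$.

The error probability is at most $2\epsilon/N$. The expected weight is at most

$$G(r)+o(N)+O(N)\,\mathbf P[\theta\text{ is not listed}].$$

Now divide $\lceil e^{r+h}\rceil$ messages into $O(e^h)$ such lists, and first send the index of the right list with error probability $1/N$. This shows, uniformly for $0<r\le r+h\le2N$, that

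$$G(r+h)\le G(r)+O(h)+o(N).\tag{16}$$

*Step 2: Finishing from any posterior.* For $0<a'\le a$, define the non-increasing function

$$v(u)=\begin{cases}G(\min(-u,a')),&u<0,\\ G_0\,(1-u/b)^+,&u\ge0.\end{cases}$$

Suppose an initial transmission with at most $\lceil e^{a'}\rceil$ messages leaves the true message with log-odds $U$. We claim that it can be completed with error probability at most $\epsilon$ and further expected weight at most $\mathbf E[v(U-1)]+o(N)$.

The transmitter sends $\min(b,\max(-a',\lfloor U\rfloor))$ with error probability $1/N$, at weight $O(\ln N)$. Let $l$ be the decoded value.

- If $l\le0$, apply Step 1 with $r=1-l$. List all messages when $l=-a'$. Otherwise list those with log-odds at least $l$, of which there are at most $1+e^{-l}$.
- If $l>0$, at most one message has log-odds at least $l$. Confirm it by one bit sent with error probability $e^{l-b}/N$, at weight at most $\beta(b-l)+o(N)$. Restart if there is no such message or if it is denied.

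Each branch has expected weight $O(N)$. When $l$ is correct, the weight is at most $v(l)+o(N)$, by (16) and the estimate of $G_0$.

In the second branch, a candidate with log-odds $u$ after the initial transmission is false with probability at most $e^{-u}$. It is considered only if $l\le u$, so if false it is confirmed with probability at most $e^{u-b}/N$. The total error probability is thus at most $3\epsilon/N$, which proves the claim.

*Step 3: An $n$-step form of (11).* Take a one-use code allowed at $u$, and let $\Sigma_n$ be a sum of $n$ independent copies of its $\Delta$. We show, uniformly in $u$, in the code and in $1\le n\le N^2$, that

$$v(u)\le n\bar w+\mathbf E[v(u+\Sigma_n)]+o(N).\tag{17}$$

First let $u\ge-\sqrt N$. Then $v(u)\le v(u^+)+o(N)$ by (16), and $v(u+\Sigma_n)\ge v(u^+)-\beta\Sigma_n^+-o(N)$. By (3) and (F), $\beta\,\mathbf E[\Sigma_n^+]\le n\bar w+\beta$. This gives (17).

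Next let $-a'\le u<-\sqrt N$, and put $r=-u-\sqrt N$. Give each of $\lceil e^r\rceil$ messages $n$ independent indices drawn from $\mu$, and send the inputs indexed by the true message. Let $F$ be the event that no false message ever has the same index as the true one at the same time. Then $\mathbf P[F^c]\le ne^{r+u}=ne^{-\sqrt N}$. Conditional on the true indices and the outputs, averaging over the false indices gives

$$\mathbf E[e^{-U}\mathbb I_F\mid\text{true indices},Y^n]\le e^{r-\Sigma_n}.$$

By Markov's inequality, $U-1\ge u+\Sigma_n$ except with probability at most $(n+e)e^{-\sqrt N}$. Step 2 gives $G(r)\le n\bar w+\mathbf E[v(u+\Sigma_n)]+o(N)$, and (16) yields (17).

The case $u<-a'$ follows from the case $u=-a'$ by monotonicity.

*Step 4: The lower bound on $\Phi_\lambda$.* Fix a small $\delta>0$. If $a>\delta N$, use the function $v$ above with $a'=a-\delta N$. Otherwise use $v(u)=\beta(b-\max(u,\delta N))^+$, which satisfies (17) because $\beta\,\mathbf E[\Sigma_n^+]\le n\bar w+\beta$.

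Let $\bar v(u)=\mathbf E[v(u+\delta N\zeta)]$. This function is non-increasing, constant on $(-\infty,-a]$ and zero on $[b,\infty)$. It satisfies (17), since a code allowed at $u$ is allowed at every larger point. Moreover,

$$\bar v(-a)\ge G(a)-O(\delta N)-o(N),\qquad\|\bar v''\|_\infty=O(1/(\delta^2N)).$$

For a code allowed at $u$, take $n=\lceil\delta^3N/\bar w\rceil$. By (13), $\mathbf E|\Delta|=O(\bar w)$, and $\mathbf E|\Sigma_k|=O(\delta^3N)$ for $k<n$. Applying (15) to each of the $n$ increments gives

$$\bar v(u)-\mathbf E[\bar v(u+\Sigma_n)]=n\big(\bar v(u)-\mathbf E[\bar v(u+\Delta)]\big)+O(\delta n\bar w).$$

Since $n\bar w\ge\delta^3N$, (17) now gives $\bar v(u)-\mathbf E[\bar v(u+\Delta)]\le(1+O(\delta)+o(1))\bar w$. Dividing $\bar v$ by this uniform factor makes it feasible. Letting $N\to\infty$ and then $\delta\to0$ gives $\Phi_\lambda(a,b)\ge G(a)-o(N)$.

*Step 5: Side information for the converse.* Now let $v$ be any feasible function. Put $s=N^{0.6}$, $h=N^{0.9}$ and $\bar v(u)=\mathbf E[v(u+5s+h\zeta)]$. Then $\bar v$ satisfies (11) at $u$ for every code allowed at $u+5s$. Take any code with $\lceil e^{a+2h}\rceil$ messages, $P_e\le\epsilon$ and expected weight $O(N)$. For large $N$, $\bar v(U_0)=v(-a)$.

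We define shrinking sets $\mathcal A_n$ containing $\theta$, a position $V_n(i)$ for each of their members, and an integer label $J_n$. Initially $\mathcal A_0$ contains all messages, $V_0(i)=U_0$, and $J_0$ is the integer nearest $U_0$. Write $\mu_n=\pi_n(\cdot\mid\mathcal A_n)$. At time $n\ge1$, do the following for each $i\in\mathcal A_{n-1}$.

- Let $V_n(i)-V_{n-1}(i)$ be the value of $\Delta$ at index $i$ and output $Y_n$, for the one-use code formed by $\mu_{n-1}$ and the encoder's inputs at time $n$.
- Give $i$ the label $J_{n-1}$ if $|V_n(i)-J_{n-1}|\le s$, and otherwise the integer nearest $V_n(i)$.

Let $J_n$ be the label of $\theta$, and let $\mathcal A_n$ consist of the members of $\mathcal A_{n-1}$ with that label. Thus $|V_n(i)-J_n|\le s$ on $\mathcal A_n$. Given $\mathcal F_n$ and $J_0,\dots,J_n$, the message has distribution $\mu_n$. Put

$$V_n=V_n(\theta),\qquad g_n=-\ln\pi_n(\mathcal A_n\mid\mathcal A_{n-1}),\qquad\Gamma_n=\sum_{k=1}^ng_k.$$

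Stop the construction at the first time $\tau_1$ at which $n=\tau$, or $J_n>-3s$, or $\Gamma_n>s/2$.

We claim that for $n<\tau_1$ and $i\in\mathcal A_n$,

$$\ln\frac{\mu_n(i)}{1-\mu_n(i)}\le V_n(i)+2\Gamma_n\le J_n+2s.\tag{18}$$

In particular $\mathcal A_n$ has at least two members, so the next step is well defined. The second inequality is immediate, and the first holds at $n=0$. Suppose it holds at $n-1$. By Bayes' rule, the log-odds of $i$ under $\pi_n(\cdot\mid\mathcal A_{n-1})$ are at most $V_n(i)+2\Gamma_{n-1}$. Restriction to $\mathcal A_n$ multiplies its probability by $e^{g_n}$, leaving it at most $e^{J_n+2s}\le e^{-s}\le1/2$. In this range the log-odds increase by at most $2g_n$. This proves (18).

The same use of Bayes' rule at time $\tau_1$ gives

$$U_{\tau_1}\le V_{\tau_1}+s,\tag{19}$$

because restricting to a set containing $\theta$ can only increase the log-odds of $\theta$.

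*Step 6: The side information is small.* Each increment of $V_n$ is a log-likelihood ratio against a mixture of the $W_x$. By (13), $\mathbf E\sum_{n\le\tau_1}|V_n-V_{n-1}|=O(N)$. Every non-zero jump of $J_n$ has size at least $s/2$, and the total variation of $J$ is at most twice that of $V$.

The numbers $\phi(0)=1-1/N$ and $\phi(j)=N^{-6|j|/s}$, for integers $|j|\ge s/2$, sum to at most 1 for large $N$. Also, $e^{-g_n}$ is the conditional probability of the observed label given $\mathcal F_n$ and the earlier labels. Non-negativity of divergence therefore gives

$$\mathbf E[\Gamma_{\tau_1}]\le\mathbf E\sum_{n\le\tau_1}\ln\frac1{\phi(J_n-J_{n-1})}=O\Big(1+\frac{N\ln N}s\Big)=o(s).$$

Hence $\mathbf P[\Gamma_{\tau_1}>s/2]=o(1)$.

If $J_{\tau_1}>-3s$, continue $V_n$ with the increments of $U_n$, up to the first time $\tau_2$ at which $n=\tau$ or $V_n<-5s$. Otherwise put $\tau_2=\tau_1$. The continuation starts above $-4s$, so by (F) it falls below $-5s$ with probability at most $e^{-s}$. Thus $\tau_2=\tau$ with probability $1-o(1)$.

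By (19) and (14), it follows that $V_{\tau_2}\ge b-2s$ with probability $1-o(1)$. Since $\bar v$ vanishes there,

$$\mathbf E[\bar v(V_{\tau_2})]=o(1)\,v(-a).\tag{20}$$

*Step 7: The upper bound on $\Phi_\lambda$.* For $n<\tau_1$, condition on $\mathcal F_n$ and the labels. By (18), inequality (11) for $\bar v$ applies at $u=J_n$ to the one-use code with prior $\mu_n$. By (15), replacing $J_n$ with $V_n$ shows that the conditional mean of $\bar v(V_n)-\bar v(V_{n+1})$ is at most that of

$$w_{X_{n+1}}+s\,\|\bar v''\|_\infty\,|V_{n+1}-V_n|.$$

For $\tau_1\le n<\tau_2$, condition on $\mathcal G_n$. Since $V_n\ge-5s$, inequality (11) for $\bar v$ applies at $V_n$ to every one-use code. Give $\theta$ probability $1-t$, spread $t$ over the other messages in proportion to $\pi_n$, and let $t\to0$. This shows that the conditional mean of $\bar v(V_n)-\bar v(V_{n+1})$ is at most $w_{X_{n+1}}$.

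Sum these bounds over $n<\tau_2$. Using (20) and $\|\bar v''\|_\infty=O(v(-a)/h^2)$, we get

$$v(-a)\le\mathbf E[\Omega_\tau]+\big(O(sN/h^2)+o(1)\big)\,v(-a).$$

Here $sN/h^2=N^{-0.2}$, and the error terms do not depend on $v$. Therefore $\Phi_\lambda(a,b)\le(1+o(1))G(a+2h)$, which is $G(a)+o(N)$ by (16). **QED**

## References

[1] P. Berlin, B. Nakiboğlu, B. Rimoldi, and E. Telatar. A simple converse of Burnashev's reliability function. *IEEE Transactions on Information Theory*, 55(7):3074–3080, 2009.

[2] M. V. Burnashev. Data transmission over a discrete channel with feedback, random transmission time. *Problemy Peredachi Informatsii*, 12(4):10–30, 1976.

[3] M. V. Burnashev. Sequential discrimination of hypotheses with control of observations. *Mathematics of the USSR-Izvestiya*, 15(3):419–440, 1980.

[4] J. H. B. Kemperman. On the Shannon capacity of an arbitrary channel. *Indagationes Mathematicae*, 77(2):101–115, 1974.

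[5] G. Lorden. On excess over the boundary. *Annals of Mathematical Statistics*, 41(2):520–527, 1970.

[6] M. Naghshvar, T. Javidi, and M. Wigger. Extrinsic Jensen–Shannon divergence: Applications to variable-length coding. *IEEE Transactions on Information Theory*, 61(4):2148–2164, 2015.

[7] B. Nakiboğlu and R. G. Gallager. Error exponents for variable-length block codes with feedback and cost constraints. arXiv:cs/0612097, 2006.

[8] Y. Polyanskiy, H. V. Poor, and S. Verdú. Feedback in the non-asymptotic regime. *IEEE Transactions on Information Theory*, 57(8):4903–4925, 2011.

[9] L. V. Truong and V. Y. F. Tan. Moderate deviation asymptotics for variable-length codes with feedback. arXiv:1707.04850, 2017.

[10] H. Yamamoto and K. Itoh. Asymptotic performance of a modified Schalkwijk–Barron scheme for channels with noiseless feedback. *IEEE Transactions on Information Theory*, 25(6):729–733, 1979.

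[11] H. Yang, M. Pan, A. Antonini, and R. D. Wesel. Sequential transmission over binary asymmetric channels with feedback. *IEEE Transactions on Information Theory*, 68(11), 2022.

[12] R. C. Yavas. Posterior matching over binary-input memoryless symmetric channels: Non-asymptotic bounds and low-complexity encoding. arXiv:2604.03038, 2026.

[13] R. C. Yavas. A tight second-order converse bound for variable-length feedback codes. arXiv:2609.11368, 2026.

[14] R. C. Yavas and V. Y. F. Tan. Variable-length feedback codes over known and unknown channels with non-vanishing error probabilities. arXiv:2401.16726, 2024.
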